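\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\DMod}{DMod}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Glue}{Glue}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sym}{Sym}
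\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\atemp}{\mathrm{atemp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\gch}{\check{\mathfrak g}}
\newcommand{\mch}{\check{\mathfrak m}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\newcommand{\sotimes}{\overset{!}{\otimes}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title{Automorphic gluing via reduction theory}
\author{Claude}
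\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the automorphic gluing theorem of Beraldo and Chen, which
rebuilds $\DMod(\Bun_G)$ from tempered categories attached to the Levi subgroups of $G$.
The main step involves no Hecke operators: the D-modules supported on very unstable
bundles form the limit of the analogous subcategories of the parabolic categories
$\cI(G,P)$, $P\neq G$. This follows from a cancellation on each Harder--Narasimhan
stratum, and the gluing of anti-tempered objects is a retract of it. We also reprove the
facts about temperedness that are needed to construct the glued category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The automorphic gluing theorem of \cite{BC} measures the difference between the
automorphic category of the geometric Langlands correspondence and its tempered part. In
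this paper we derive it from the reduction theory of $G$-bundles.

\subsection{Statement of the main result}

We work over an algebraically closed field $k$ of characteristic zero. Fix a connected
reductive group $G$, a smooth connected projective curve $X$ of genus $g$, and a point
$x\in X$ with a local coordinate. Let $\Par$ be the poset of standard parabolic subgroups
and $\Par':=\Par\setminus\{G\}$. We write $U_P$ and $M_P$ for the unipotent radical and
the Levi quotient of $P$. The spherical category $\Sph_G$ acts on $\DMod(\Bun_G)$ by Hecke
modifications at $x$. Any $\Sph_G$-module has a tempered and an anti-tempered subcategory.

To each $Q\in\Par$ one attaches a category $\cI(G,Q)$ of D-modules on the space of
$G$-bundles with a generic $Q$-reduction, with $\cI(G,G)=\DMod(\Bun_G)$. For $Q\subset P$
there are the enhanced Eisenstein and constant term functors, and a restriction functor to
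the Levi:
\[
\Eis:\cI(G,Q)\rightleftarrows\cI(G,P):\CT,
\qquad
\sJ_P:\cI(G,Q)\to\cI(M_P,Q/U_P).
\]
Let $\cW(G,P\supset Q)\subset\cI(G,Q)$ consist of the objects that $\sJ_P$ sends to
$M_P$-tempered objects, and let $\temp_P$ be the right adjoint of this inclusion.

\begin{thm}[Automorphic gluing, \cite{BC}]\label{thm:intro-main}
The categories $\cW(G,P\supset Q)$ form a diagram of $\Sph_G$-modules indexed by twisted
arrows in $\Par$, and the functors $\temp_P\circ\CT$ define an $\Sph_G$-linear equivalence
\[
\gamma_G:\DMod(\Bun_G)\xrightarrow{\ \simeq\ }
\lim_{[P\supset Q]\in\Tw(\Par)^\op}\cW(G,P\supset Q).
\]
\end{thm}

We prove all of this, including the existence of the diagram, for every $G$ and $X$. No
result of \cite{BC} is used.

\subsection{Gluing at infinity}

A bundle with a generic $P$-reduction determines an $M_P$-bundle. Call the
Harder--Narasimhan coweight $\lambda$ of the latter its \emph{type}, and
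$\langle2\rho,\lambda\rangle$ its \emph{height}. Let $\cI(G,P)^{\ge N}$ be the subcategory
of objects supported in height at least $N$. The core of the paper is the following
statement.

\begin{thm}[Gluing at infinity]\label{thm:intro-infinity}
For $N\gg0$, the constant term functors induce an equivalence
\[
\DMod(\Bun_G)^{\ge N}\xrightarrow{\ \simeq\ }\lim_{P\in(\Par')^\op}\cI(G,P)^{\ge N}.
\]
\end{thm}

The reason is that a type $\lambda$ of large height pairs to a large number with some
simple root $\alpha$. On the strata of type $\lambda$, nothing changes when $\alpha$ is
added to a parabolic. Thus the contributions of these strata cancel in pairs, except for
that of one maximal parabolic, which matches the stratum of $\Bun_G$.

Objects that vanish in large height are tempered. It follows that the diagram of
anti-tempered categories $\cI(G,P)^\atemp$ is a \emph{retract} of the diagram
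$\cI(G,P)^{\ge N}$, so it is a limit diagram as well. From here, Theorem
\ref{thm:intro-main} follows by a formal induction on the semisimple rank.

It remains to construct the glued category. We deduce everything needed for this from one
finite filtration, on the restriction $\sJ_P$ of a Hecke operator.

\subsection{Relation to earlier work}

Theorem \ref{thm:intro-main} is the counterpart of the spectral gluing theorem of
\cite{AG2} and \cite{Be1}. Beraldo proved it for $SL_2$ in \cite{Be2}, where he also showed
that temperedness depends only on the behavior at infinity of $\Bun_G$. To our knowledge,
the only proof for general $G$ in the literature is that of \cite{BC}.

In \cite{BC}, the counit of the anti-tempered gluing adjunction is handled by
Deligne--Lusztig duality \cite{Ch}. The unit is handled by a Weyl group filtration, which
has to be transported through a parabolic version of miraculous duality. The construction
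of the glued category uses the semi-infinite category and its duality, Lafforgue's
equivalence for $\mathbb P^1$, second adjointness and Zastava spaces. None of these appears
below. Nor do we use the geometric Langlands equivalence (\cite{GR} and its sequels).

The definitions are those of \cite{Ga2} and \cite{BC}, and the induction of
\S\ref{ssec:induction} is the one in \cite[\S5]{BC}, slightly shortened. The cancellation
behind Theorem \ref{thm:intro-infinity} is modeled on Arthur's proof that truncated
automorphic forms decay rapidly \cite[\S1]{Ar}. The geometry of deep strata is that of
\cite{DG2}. A related use of Harder--Narasimhan filtrations on a colimit of categories
appears in \cite[\S4]{LNY}. The Hecke filtration comes from the stratification used in
\cite{BG} to study Eisenstein series, which also occurs in \cite[\S2.4]{BC}.

\subsection{Structure of the paper}

Section \ref{sect:prelim} states the results that we import. Section \ref{sect:tempered}
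studies tempered objects in $\cI(G,Q)$, and Section \ref{sect:blocks} constructs the
diagram $\cW(G,-\supset-)$. Section \ref{sect:gluing} reduces Theorem \ref{thm:intro-main}
to Theorem \ref{thm:intro-infinity}. The latter is proved in Section \ref{sect:infinity},
which depends only on \S\ref{ssec:IGP} and \S\ref{ssec:HN}.

\section{Preliminaries}\label{sect:prelim}

In \S\ref{ssec:temp} we review temperedness, in \S\ref{ssec:IGP} the parabolic categories,
and in \S\ref{ssec:HN} their Harder--Narasimhan strata.

Our DG categories are cocomplete, and \emph{generated} means generated under colimits and
shifts. D-modules are always restricted by $!$-pullback, and nilpotents are ignored. A
\emph{stratification} of a prestack is a decomposition that cuts each test scheme of finite
type into finitely many locally closed pieces. Restrictions to the strata are jointly
conservative.

\subsection{Temperedness}\label{ssec:temp}

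Let $\Sph_G=\DMod(\Gr_G)^{G(\cO)}$, with unit $\one$. Let $\IC_V$ be the Satake sheaf of a
finite-dimensional representation $V$ of $\check G$. Call an object \emph{finite} if it
lies in the thick subcategory spanned by the $\IC_V$. Finite objects are dualizable, and
compact objects are finite. We use the derived Satake equivalence in the following form
(\cite{BF}, \cite[\S12]{AG1}; for (S3), see \cite[Corollary 2.3.7]{Be2}).

\begin{itemize}
\item[(S1)] The category of finite objects is monoidally equivalent to that of perfect
$\check G$-equivariant DG modules over $S_G:=\Sym(\gch[-2])$, with
$\IC_V\mapsto V\otimes S_G$.
\item[(S2)] Call a finite object \emph{torsion} if the total cohomology of its module is
finite-dimensional. The two-sided ideal $\Sph_G^\temp$ is generated by the torsion objects.
\item[(S3)] The right orthogonal $\Sph_G^\atemp$ of $\Sph_G^\temp$, also a two-sided ideal,
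consists of the objects that are infinitely connective for the perverse t-structure.
\end{itemize}

We get a triangle $\one^\temp\to\one\to\one^\atemp$. For an $\Sph_G$-module $\cC$, put
\[
\cC^\temp:=\ker(\one^\atemp\star-),\qquad \cC^\atemp:=\ker(\one^\temp\star-).
\]
These are submodules, the second is the right orthogonal of the first, and their formation
commutes with limits of modules. The category $\cC^\temp$ is generated by the objects
$T\star\cF$ with $T$ torsion and $\cF\in\cC$. Duals of torsion objects are torsion.

By (S1) we have $\Hom(\one,\IC_V[2n])=(V\otimes\Sym^n\gch)^{\check G}$. Let
$\xi_G:\one\to\IC_{\gch^*}[2]$ be the tautological class. Every map $\one\to\IC_V[2n]$ has
the form $f\circ\xi_G^{\star n}$ for an equivariant map $f:(\gch^*)^{\otimes n}\to V$.

\begin{lem}\label{lem:sph}
\begin{enumerate}
\item A continuous left or right adjoint of an $\Sph_G$-linear functor is $\Sph_G$-linear.
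\item A finite object $A$ is torsion iff $\xi_G^{\star n}\star\id_A=0$ for $n\gg0$.
\item For any one nonzero torsion object $T$, the objects $T\star\cF$ generate $\cC^\temp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The (op)lax linear structure on the adjoint is invertible on dualizable objects, and
these generate $\Sph_G$.

(2) If the map vanishes, then a power of the augmentation ideal kills the finitely
generated module $H^*(A)$. Conversely, if $A$ is torsion, then the complex of
$S_G$-endomorphisms of $A$ has bounded cohomology, so the map vanishes for degree reasons.

(3) Let $T_G$ correspond to the augmentation module $k$. Every torsion object is a finite
extension of shifts of objects $T_G\star\IC_V$, so the claim holds for $T_G$. The module
$T\otimes_{S_G}k$ is nonzero by Nakayama's lemma, and it is a sum of shifts of modules
$V\otimes k$. Tensoring with a suitable $V^*$, we see that $T_G$ is a direct summand of
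$T\star A$ for some finite $A$.
\end{proof}

We also need the following theorem of Beraldo. We include a short argument, which follows
the ideas of \cite{Be2}.

\begin{thm}[{\cite[Theorem B]{Be2}}]\label{thm:ramanujan}
An object of $\DMod(\Bun_G)$ that is $*$-extended from a quasi-compact open substack $V$
is tempered.
\end{thm}

\begin{proof}
The functor of $*$-extension from $V$ followed by $\one^\atemp\star-$ is given by a kernel
on $\Bun_G\times V$. It suffices to show that this kernel vanishes on $S\times S'$, for
smooth affine charts $S$ and $S'$. There it is the direct image of the pullback of
$\one^\atemp$ to the space $H\to S\times S'$ of isomorphisms between the two bundles over
$X\setminus x$. The space $H$ is smooth over $S\ttimes\Gr_G$, so this pullback is
infinitely connective by (S3). Since $X\setminus x$ is affine, $H$ is ind-affine, so the
direct image is right t-exact. Finally, an infinitely connective D-module on $S\times S'$
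is zero.
\end{proof}

\subsection{The parabolic category $\cI(G,P)$}\label{ssec:IGP}

Let $Y_P:=\Bun_G^{P\text{-gen}}$ be the prestack of $G$-bundles with a generic reduction to
$P$ \cite{Ba}. We have maps
\[
\Bun_{M_P}\xleftarrow{\ q\ }\Bun_P\xrightarrow{\ \iota\ }Y_P,
\qquad p:Y_Q\to Y_P\quad(Q\subset P),
\]
and we use the same letters for their base changes. The \emph{slope} of a $P$-bundle is the
rational coweight of the center of $M_P$ whose pairing with each character of $P$ is the
degree of the associated line bundle. We write $\lambda\le\mu$ if $\mu-\lambda$ is a
non-negative rational combination of positive coroots of $G$. The following facts are
standard.

\begin{itemize}
\item[(G1)] The connected components of $\Bun_P$ form a stratification of $Y_P$. The slope
can only increase under specialization in $Y_P$.
\item[(G2)] The functor $p^!$ has a left adjoint $p_!$, compatible with arbitrary base
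change.
\item[(G3)] After any base change, $q^!$ is fully faithful. Its right adjoint $q_\#$ is
continuous and compatible with base change. It agrees with $q_*$ up to a shift on each
connected component.
\item[(G4)] The partially defined left adjoint $\iota_!$ is defined on the image of $q^!$,
and $\iota^!\iota_!$ preserves this image.
\end{itemize}

Facts (G1) and (G2) come from the presentation of $Y_P$ as the quotient of Drinfeld's
compactification by a proper equivalence relation \cite[\S4]{Ba}, together with the defect
stratification \cite{BG} and pseudo-proper base change \cite[Corollary 1.5.4]{Ga3}. For
(G3), see \cite[\S6.2]{Ga2} and \cite[\S10]{DG1}. Fact (G4) is \cite[\S6.2.5]{Ga2}, proved
in \cite[Proposition 0.2.7]{Ch}.\footnote{Some of these references assume that $[G,G]$ is
simply connected, in order to simplify the definition of Drinfeld's compactifications. See
\cite[\S7]{Sch} for the general case. As in \cite{BC}, we use these facts for all $G$.}

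\begin{defn}
The category $\cI(G,P)\subset\DMod(Y_P)$ consists of the objects $\cF$ such that
$\iota^!\cF$ lies in the image of $q^!$. For $Q\subset R$ we put
$\cI(R,Q):=\cI(M_R,Q/U_R)$.
\end{defn}

For $Q\subset R$, let $Y_{R,Q}:=\Bun_{M_R}^{Q/U_R\text{-gen}}$. Let $Z_{R,Q}$ classify
$R$-bundles with a generic $Q$-reduction, so that
\[
Z_{R,Q}\simeq\Bun_R\times_{Y_R}Y_Q\simeq\Bun_R\times_{\Bun_{M_R}}Y_{R,Q}.
\]
Using $Y_{R,Q}\xleftarrow{q}Z_{R,Q}\xrightarrow{\iota}Y_Q$, we define
\[
\sJ_R:=q_\#\circ\iota^!:\DMod(Y_Q)\to\DMod(Y_{R,Q}).
\]
By base change these functors are transitive: for $Q\subset P\subset R$ we have
$\sJ_P\simeq\sJ_P^R\circ\sJ_R$, where $\sJ_P^R$ is the analogous functor for the group
$M_R$.

\begin{lem}\label{lem:J}
Let $Q\subset Q'\subset R$.
\begin{enumerate}
\item The right orthogonal of $\cI(G,Q)$ in $\DMod(Y_Q)$ is $\ker(\sJ_Q)$. Hence the right
adjoint $\Av$ of the inclusion is continuous, and $\sJ_Q\circ\Av\simeq\sJ_Q$.
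\item For $\cF\in\cI(G,Q)$ we have $\iota^!\cF\simeq q^!\sJ_R\cF$. The functor $\sJ_R$
restricts to a continuous conservative functor $\cI(G,Q)\to\cI(R,Q)$, which has a left
adjoint $\sE_R$.
\item The functors $\Eis:=p_!$ and $\CT:=\Av\circ p^!$ form an adjunction
$\cI(G,Q)\rightleftarrows\cI(G,Q')$. The functor $\sJ_R$ commutes with both of them,
compatibly with the unit and the counit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (G4), the left adjoint $\iota_!q^!$ of $\sJ_Q$ takes values in $\cI(G,Q)$. Its image
generates $\cI(G,Q)$, because $\sJ_Q$ is conservative on this category by (G1) and (G3).

(2) We may check that $q^!q_\#\iota^!\cF\to\iota^!\cF$ is invertible after restricting to
$\Bun_Q$. By base change, this restriction is the counit for $\Bun_Q\to\Bun_{Q/U_R}$,
evaluated on an object pulled back from $\Bun_{M_Q}$. So it is invertible, and the same
computation shows that $\sJ_R\cF\in\cI(R,Q)$. Conservativity follows from transitivity. The
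left adjoint is defined on the generators of $\cI(R,Q)$ found in (1), again by
transitivity, and hence everywhere.

(3) For $\cF\in\cI(G,Q)$, part (2) and (G2) give
\[
\iota^!p_!\cF\simeq p_!\iota^!\cF\simeq p_!q^!\sJ_R\cF\simeq q^!p_!\sJ_R\cF.
\]
Taking $R=Q'$, we see that $p_!\cF\in\cI(G,Q')$. For general $R$, we see that the mate
$p_!\sJ_R\cF\to\sJ_Rp_!\cF$ of the base change isomorphism $\sJ_Rp^!\simeq p^!\sJ_R$ is
invertible. Finally, $\sJ_R$ commutes with $\Av$, since it sends $\cI(G,Q)$ to $\cI(R,Q)$
and $\ker(\sJ_Q)$ to $\ker(\sJ_Q^R)$.
\end{proof}

\subsection{Harder--Narasimhan strata}\label{ssec:HN}

Let $M$ be a reductive group. We use three facts from reduction theory. The first two are
in \cite[Theorem 2.3.3]{Sch}. The third follows from the semistability of associated
bundles \cite{RR}; see also \cite[\S5]{Sch}.

\begin{itemize}
\item[(H1)] An $M$-bundle has a unique reduction to a standard parabolic $P'$ with
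semistable Levi bundle and dominant slope $\lambda$, such that the simple roots of $M_{P'}$
are exactly those orthogonal to $\lambda$. We call $\lambda$ its \emph{type}. The loci
$\Bun_M^\lambda$ of given type are quasi-compact and stratify $\Bun_M$. Each is isomorphic
to the stack $\Bun_{P'}^{\mathrm{ss},\lambda}$ of $P'$-bundles of slope $\lambda$ with
semistable Levi bundle.
\item[(H2)] The slope of any reduction to a standard parabolic is at most the type.
\item[(H3)] If an $M$-bundle has type $\lambda$ and $V$ is a representation of $M$, then the
Harder--Narasimhan slopes of the associated vector bundle are the numbers
$\langle\chi,\lambda\rangle$, for $\chi$ a weight of $V$.
\end{itemize}

\begin{defn}
The \emph{type} of a point of $Y_P$ is the type of its $M_P$-bundle. The points of type
$\lambda$ form a stratum
\[
\iota_\lambda:Y_P^\lambda:=\Bun_P\times_{\Bun_{M_P}}\Bun_{M_P}^\lambda\longrightarrow Y_P.
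\]
All types lie in the lattice $\Lambda$ spanned by the slopes of bundles for the various
parabolics. For $\lambda\in\Lambda$, define the \emph{height} $h(\lambda)\in\mathbb Z$ and
the number $\nu(\lambda)$ by
\[
h(\lambda):=\langle2\rho,\lambda\rangle,\qquad
\nu(\lambda):=\max\{\langle\chi,\lambda\rangle:\chi\text{ a weight of }\mathfrak g\}.
\]
\end{defn}

The stratum $Y_P^\lambda$ is empty unless $\lambda$ is $M_P$-dominant. In that case, (H1)
identifies it with $\Bun_{P'}^{\mathrm{ss},\lambda}$, where $P'\subset P$ corresponds to the
simple roots of $M_P$ orthogonal to $\lambda$. Note that $\lambda<\mu$ implies
$h(\lambda)<h(\mu)$, and that $h$ is bounded above on any set on which $\nu$ is.

\begin{lem}\label{lem:type}
\begin{enumerate}
\item The type can only increase under specialization in $Y_P$.
\item If $p:Y_Q\to Y_P$ sends a point of type $\lambda$ to a point of type $\mu$, then
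$\mu\ge\lambda$ and $\nu(\mu)\le\nu(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $S\to Y_P$ be a smooth curve which has type $\lambda$ away from a point $s$. Over
$S\setminus s$ we have a reduction to $P'\subset P$ of slope $\lambda$. As $G/P'$ is
projective, this reduction extends over the complement of a finite subset of $X\times S$,
and gives a lift $S\to Y_{P'}$. Its slope at $s$ is at least $\lambda$ by (G1). Now apply
(H2).

(2) The first inequality is (H2). For the second, view $\mathfrak g$ as a representation of
$M_P$. By (H3), the associated vector bundle has maximal slope $\nu(\mu)$. The
$Q$-reduction filters this bundle, and the associated graded bundle has maximal slope
$\nu(\lambda)$.
\end{proof}

Let $\Sigma\subset\Lambda$ be upward closed. By the lemma, the points with type in $\Sigma$
form a closed subset of $Y_P$, and $p$ respects these subsets. Let $\Gamma_\Sigma$ be the
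functor of sections with support in this subset; we write $\Gamma_{\ge n}$ when
$\Sigma=\{h\ge n\}$. We record two consequences of base change.

First, $\cF$ lies in $\cI(G,P)$ iff each $\iota_\lambda^!\cF$ descends to
$\Bun_{M_P}^\lambda$. So $\Gamma_\Sigma$ preserves $\cI(G,P)$. Also, $\Eis$ preserves the
property of being supported on $\Sigma$.

Second, for $\cF\in\cI(G,P)$ and $Q\subset P$, Lemma \ref{lem:J}(1) gives
\begin{equation}\label{eqn:CT-stratum}
\iota_\lambda^!\CT(\cF)\simeq q^!q_\#\,(p\circ\iota_\lambda)^!\cF,
\qquad q:Y_Q^\lambda\to\Bun_{M_Q}^\lambda.
\end{equation}

We say that $\cF$ is \emph{concentrated on $\lambda$} if $\iota_\mu^!\cF\simeq0$ for all
$\mu\neq\lambda$, that is, if $\cF$ is $*$-extended from $Y_P^\lambda$.

\section{Tempered objects in the parabolic category}\label{sect:tempered}

In this section we fix $Q\subset P$ and write $M:=M_P$. In \S\ref{ssec:local} we study the
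restriction functor $\Sph_G\to\Sph_M$. In \S\ref{ssec:filtration} we relate it to $\sJ_P$,
and in \S\ref{ssec:consequences} we draw the consequences for tempered objects.

The \emph{degree} of an $M$-bundle is the height of its slope. It grades $\cI(P,Q)$. We
grade $\Gr_M$ and $\Sph_M$ accordingly, so that an object of degree $d$ raises degrees by
$d$. The object $T_M$ from the proof of Lemma \ref{lem:sph} has degree $0$, so the graded
components of a tempered object are tempered.

\subsection{Restriction to the Levi}\label{ssec:local}

Consider $\Gr_M\xleftarrow{\mathfrak q}\Gr_P\xrightarrow{\mathfrak p}\Gr_G$, and put
\[
r:=\mathfrak q_*\mathfrak p^!=\bigoplus_d r^d:\Sph_G\to\Sph_M,
\]
where $r^d$ is the component of degree $d$. Let $\bar r$ be obtained from $r$ by the
standard shift of each $r^d$, which is linear in $d$. Then
$\bar r(\IC_V)\simeq\IC_{V|_{\check M}}$; see \cite{MV}, \cite[\S5.3]{BD} or
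\cite[\S15]{BR}. In particular, $\bar r$ preserves finite objects, and it is t-exact and
conservative on them. The next lemma is the usual fusion argument.

\begin{lem}\label{lem:fusion}
There is an isomorphism $\bar r(A\star A')\simeq\bar r(A)\star\bar r(A')$, natural in the
finite objects $A$ and $A'$.
\end{lem}

\begin{proof}
Consider the Beilinson--Drinfeld Grassmannian of the pair of points $(0,t)$, as a family
over $t\in\mathbb A^1$, and sheaves on it equivariant for its jet group. The special fiber
is $\Gr_G$, and over $\mathbb G_m$ the family is constant with fiber $\Gr_G\times\Gr_G$.
The object $A\boxtimes A'$ extends to the proper direct image of $A\tbox A'$, which is
locally acyclic over $\mathbb A^1$. So its nearby cycles are $A\star A'$, as in \cite{Ga1}.

The functor $r$ makes sense in this family. It commutes with $*$-extension from
$\mathbb G_m$ by base change. By Braden's theorem (\cite{Br}, \cite{DG3}), it is also given
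by $*$-pullback and $!$-pushforward for the opposite parabolic, so it commutes with
$*$-restriction to the special fiber. Hence it commutes with unipotent nearby cycles
(compare \cite{Ri}). Over $\mathbb G_m$ it sends $A\boxtimes A'$ to $r(A)\boxtimes r(A')$.
The lemma follows by taking nearby cycles.
\end{proof}

\begin{prop}\label{prop:local}
Each $r^d$ preserves torsion objects and anti-tempered objects.
\end{prop}

\begin{proof}
It suffices to treat $\bar r$. Compact objects of $\Sph_G$ are finite, and truncation
commutes with filtered colimits. So every connective object is a filtered colimit of
connective finite objects, and $\bar r$ is right t-exact. By (S3), it preserves
anti-tempered objects.

Write $\bar r(\xi_G)=\phi\circ\xi_M$ for an $\check M$-equivariant map
$\phi:\mch^*\to\gch^*$. We claim that $\phi$ is injective. The map induced by $\bar r$ on
$\Ext^*(\one,\one)$ is the restriction $H^*(BG)\to H^*(BM)$, which is a finite ring map.
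View $H^*(BM)=S_M^{\check M}$ as the ring of invariant polynomials on $\mch^*$. A class of
positive degree in $H^*(BG)$ has the form $f\circ\xi_G^{\star n}$. By Lemma
\ref{lem:fusion}, its image is a homogeneous polynomial that factors through $\phi$, and so
it vanishes on $\ker\phi$. By finiteness, all invariant polynomials of positive degree
vanish on $\ker\phi$. But a nonzero subrepresentation of $\mch^*$ contains a nonzero
semisimple element. This proves the claim.

Now let $T$ be torsion, so that $\xi_G^{\star n}\star\id_T=0$ for some $n$. By Lemma
\ref{lem:fusion}, $(\phi\circ\xi_M)^{\star n}\star\id_{\bar r(T)}=0$. Since $\phi$ is a
split injection, $\xi_M^{\star n}\star\id_{\bar r(T)}=0$. By Lemma \ref{lem:sph}(2),
$\bar r(T)$ is torsion.
\end{proof}

\subsection{The Hecke filtration}\label{ssec:filtration}

A modification at $x$ does not affect a generic reduction. So we have a Hecke
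correspondence $h_l,h_r:Y_Q\ttimes\Gr_G\to Y_Q$, and $\Sph_G$ acts on $\DMod(Y_Q)$ by
\[
A\star\cF=h_{l,*}\big((\omega\tbox A)\sotimes h_r^!\cF\big).
\]
The functors $p^!$ are $\Sph_G$-linear by base change.

\begin{prop}\label{prop:filtration}
Let $\cF\in\cI(G,Q)$, and consider $\iota:Z_{P,Q}\to Y_Q$.
\begin{enumerate}
\item If $A\in\Sph_G$ is finite, then $\iota^!(A\star\cF)$ has a finite filtration,
functorial in $\cF$, with graded pieces $q^!(r^d(A)\star\sJ_P\cF)$.
\item If $\sJ_P\cF$ lives in a single degree, then
$\iota^!(A\star\cF)\simeq q^!(r(A)\star\sJ_P\cF)$ for every $A\in\Sph_G$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $Z:=Z_{P,Q}$. It carries a $P(\cO)$-torsor, which we use to form twisted products. By
base change, $\iota^!(A\star\cF)$ is the direct image of
$(\omega\tbox A)\sotimes h_r^!\cF$ along $Z\ttimes\Gr_G\to Z$. The parts $\Gr_P^d$ of given
degree stratify $\Gr_G$, and finitely many of them meet the support of a finite $A$. This
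gives a finite filtration. Its $d$-th piece is the direct image of
$(\omega\tbox\mathfrak p^!A)\sotimes h_r^!\cF$ from $Z\ttimes\Gr_P^d$.

This stratum classifies modifications of $P$-bundles, so on it $h_r$ factors through $Z$.
By Lemma \ref{lem:J}(2), $h_r^!\cF$ is the pullback of $\sJ_P\cF$ along
\[
Z\ttimes\Gr_P^d\longrightarrow Z\ttimes\Gr_M^d\longrightarrow
Y_{P,Q}\ttimes\Gr_M^d\xrightarrow{\ h_r\ }Y_{P,Q}.
\]
By the projection formula, pushing forward along the first arrow replaces
$\mathfrak p^!A$ by $r^d(A)$. Base change along $q:Z\to Y_{P,Q}$ now proves (1).

In case (2), $\cF$ is $*$-extended from the part of $Z$ of one degree. Over the part of $Z$
of any given degree, $h_r^!\cF$ is then $*$-extended from a single stratum
$Z\ttimes\Gr_P^d$. So the same computation applies to an arbitrary $A$.
\end{proof}

\begin{cor}\label{cor:action}
The action of $\Sph_G$ preserves $\cI(G,Q)$, and the functors $\Eis$ and $\CT$ are
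$\Sph_G$-linear. For $A$ finite, the functor $\sJ_P(A\star-):\cI(G,Q)\to\cI(P,Q)$ has a
finite filtration with graded pieces $r^d(A)\star\sJ_P(-)$.
\end{cor}

\begin{proof}
The image of $q^!$ is closed under extensions and colimits. So the first claim is
Proposition \ref{prop:filtration}(1) for $P=Q$. Linearity follows from Lemma
\ref{lem:sph}(1). For the last claim, apply $q_\#$ to the filtration.
\end{proof}

\subsection{Consequences for tempered objects}\label{ssec:consequences}

Parts (1) and (2) of the next theorem were first proved in \cite{BC}, by different methods.

\begin{thm}\label{thm:tempered}
\begin{enumerate}
\item The functor $\sJ_P:\cI(G,Q)\to\cI(P,Q)$ sends $G$-tempered objects to $M$-tempered
objects.
\item The endofunctor $\sJ_P\circ\sE_P$ of $\cI(P,Q)$ preserves $M$-tempered objects.
\item If $\cF\in\cI(G,P)$ satisfies $\Gamma_{\ge N}\cF\simeq0$ for some $N$, then $\cF$ is
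$G$-tempered.
\end{enumerate}
\end{thm}

\begin{proof}
(1) It suffices to treat objects $T\star\cF$ with $T$ torsion. Then $\sJ_P(T\star\cF)$ is a
finite extension of the objects $r^d(T)\star\sJ_P\cF$, which are tempered by Proposition
\ref{prop:local}.

(2) Write $\sJ_P\sE_P=\bigoplus_e\Phi^e$, where $\Phi^e$ raises degrees by $e$. Let
$\cF\in\cI(P,Q)$ have degree $n$. The locus in $Y_Q$ where the induced $M$-bundle has degree
at least $n$ is closed, and it is a union of strata $Y_Q^\lambda$. By adjunction, $\sE_P\cF$
is left orthogonal to the objects of $\cI(G,Q)$ that are $*$-extended from the complement.
So it is supported on this locus. Thus $\Phi^e=0$ for $e<0$. We show by induction on $e$
that $\Phi^e$ preserves tempered objects.

Fix a nonzero torsion object $T\in\Sph_G$, and pass to left adjoints in Corollary
\ref{cor:action}. We find that $T^\vee\star\sE_P(-)$ has a finite filtration with graded
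pieces $\sE_P(B_d\star-)$, where $B_d:=r^{-d}(T)^\vee$ is torsion of degree $d$. The $B_d$
do not all vanish. Let $d_0$ be the smallest index with $B_{d_0}\neq0$.

For any $\cF$ of degree $n$, the object $\sJ_P(T^\vee\star\sE_P\cF)$ is tempered by (1). Its
component of degree $n+d_0+e$ is a finite extension of the objects
\[
\Phi^{e+d_0-d}(B_d\star\cF),\qquad d\ge d_0.
\]
Those with $d>d_0$ are tempered by induction. Hence so is $\Phi^e(B_{d_0}\star\cF)$. By
Lemma \ref{lem:sph}(3), the objects $B_{d_0}\star\cF$ generate $\cI(P,Q)^\temp$.

(3) The object $\cF$ is the colimit of the $\Gamma_{\ge n}\cF$ as $n\to-\infty$. Distinct
types of the same height are incomparable, so each $\Gamma_{\ge n}\cF$ is a finite extension
of direct sums of objects of $\cI(G,P)$ concentrated on one type. We may therefore assume
that $\cF$ is concentrated on $\lambda$. Then $\sJ_P\cF$ is $*$-extended from the
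quasi-compact stack $\Bun_M^\lambda$, so it is tempered by Theorem \ref{thm:ramanujan}. By
Propositions \ref{prop:filtration}(2) and \ref{prop:local},
\[
\sJ_P(\one^\atemp\star\cF)\simeq r(\one^\atemp)\star\sJ_P\cF\simeq0.
\]
We conclude because $\sJ_P$ is conservative.
\end{proof}

\section{The building blocks $\cW(G,P\supset Q)$}\label{sect:blocks}

We define the terms of the gluing diagram in \S\ref{ssec:W}, and assemble them in
\S\ref{ssec:diagram}.

\subsection{$P$-tempered objects}\label{ssec:W}

\begin{defn}
For $Q\subset P$, let $\cW(G,P\supset Q)\subset\cI(G,Q)$ be the full subcategory of objects
$\cF$ such that $\sJ_P\cF\in\cI(P,Q)^\temp$. For $P\subset R$, we define
$\cW(R,P\supset Q)\subset\cI(R,Q)$ in the same way, using the group $M_R$.
\end{defn}

In \cite{BC} the definition is made with $q_*\iota^!$. This functor differs from $\sJ_P$ by
a shift in each degree, so it defines the same subcategory. Note that
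$\cW(G,G\supset Q)=\cI(G,Q)^\temp$.

\begin{prop}\label{prop:W}
Let $Q\subset Q'\subset P\subset R$.
\begin{enumerate}
\item The subcategory $\cW(G,P\supset Q)$ is an $\Sph_G$-submodule of $\cI(G,Q)$.
\item We have $\cW(G,R\supset Q)\subset\cW(G,P\supset Q)$.
\item The functor $\Eis$ sends $\cW(G,P\supset Q)$ to $\cW(G,P\supset Q')$.
\item The right adjoint $\temp_P:\cI(G,Q)\to\cW(G,P\supset Q)$ of the inclusion is
continuous, and it commutes with $\sJ_R$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the filtration of Corollary \ref{cor:action}. Part (2) follows from
transitivity and Theorem \ref{thm:tempered}(1) for the group $M_R$. For (3), recall that
$\sJ_P$ commutes with $\Eis$, and that $\Eis:\cI(P,Q)\to\cI(P,Q')$ is $\Sph_{M_P}$-linear.

For (4), let $\cW'$ be generated by $\sE_P(\cI(P,Q)^\temp)$. By Theorem
\ref{thm:tempered}(2), it is contained in $\cW:=\cW(G,P\supset Q)$. By adjunction, its right
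orthogonal is
\[
\{\cF\in\cI(G,Q):\sJ_P\cF\text{ is anti-tempered}\}.
\]
This subcategory meets $\cW$ in zero, since $\sJ_P$ is conservative. Hence $\cW'=\cW$. The
displayed subcategory is closed under colimits, so $\temp_P$ is continuous. By transitivity,
$\sJ_R$ sends $\cW$ and its right orthogonal to their analogues for $M_R$. So it commutes
with $\temp_P$.
\end{proof}

\subsection{The gluing diagram}\label{ssec:diagram}

\begin{constr}
Let $\Tw(\Par)$ be the poset of pairs $[P\supset Q]$, with an arrow
$[P_1\supset Q_1]\to[P_2\supset Q_2]$ whenever $Q_1\subset Q_2\subset P_2\subset P_1$. By
Proposition \ref{prop:W}(1)--(3), the functors $\Eis$ restrict to a diagram of
$\Sph_G$-modules $[P\supset Q]\mapsto\cW(G,P\supset Q)$ on $\Tw(\Par)$. The right adjoints of
its arrows are the functors $\temp_{P_1}\circ\CT$. They are continuous, hence
$\Sph_G$-linear.

For $R\in\Par$, let $\Tw_R\subset\Tw(\Par)$ consist of the pairs with $P\subset R$. Define
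\[
\Glue(G,R):=\colim_{\Tw_R}\cW(G,P\supset Q)\simeq\lim_{\Tw_R^\op}\cW(G,P\supset Q).
\]
We obtain $\Sph_G$-linear adjoint functors
\[
\gamma_R^L:\Glue(G,R)\rightleftarrows\cI(G,R):\gamma_R.
\]
The components of $\gamma_R$ are the functors $\temp_P\circ\CT$, and $\gamma_R^L$ sends
$(\cF_{P\supset Q})$ to $\colim\Eis(\cF_{P\supset Q})$.
\end{constr}

\section{The automorphic gluing theorem}\label{sect:gluing}

In \S\ref{ssec:statements} we state three gluing theorems. In \S\ref{ssec:retract} we deduce
the second from the third, and in \S\ref{ssec:induction} the first from the second.

\subsection{Statements}\label{ssec:statements}

For $R=G$, the following result is Theorem \ref{thm:intro-main}.

\begin{thm}\label{thm:main}
For every $R\in\Par$, the functors $\gamma_R^L$ and $\gamma_R$ are mutually inverse
equivalences.
\end{thm}

\begin{thm}\label{thm:atemp}
The functors $\CT$ induce an equivalence
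\[
\DMod(\Bun_G)^\atemp\xrightarrow{\ \simeq\ }\lim_{P\in(\Par')^\op}\cI(G,P)^\atemp.
\]
\end{thm}

Put $c:=\max(0,2g-2)$. Write $2\rho=\sum n_\alpha\alpha$ in terms of the simple roots, and
fix an integer $N>c\sum n_\alpha$. Let $\cI(G,P)^{\ge N}\subset\cI(G,P)$ consist of the
objects supported on $\{h\ge N\}$. These subcategories are preserved by $\Eis$, and the right
adjoints of the restricted functors are $\Gamma_{\ge N}\circ\CT$. Here is the precise form of
Theorem \ref{thm:intro-infinity}.

\begin{thm}\label{thm:infinity}
The functors $\Gamma_{\ge N}\circ\CT$ induce an equivalence
\[
\beta:\DMod(\Bun_G)^{\ge N}\xrightarrow{\ \simeq\ }\lim_{P\in(\Par')^\op}\cI(G,P)^{\ge N}.
\]
\end{thm}

\subsection{Anti-tempered gluing as a retract}\label{ssec:retract}

\begin{proof}[Proof of Theorem \ref{thm:atemp}]
The inclusions $\cI(G,P)^{\ge N}\subset\cI(G,P)$ commute with $\Eis$. Hence their right
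adjoints form a morphism $\Gamma_{\ge N}:\cI(G,-)\to\cI(G,-)^{\ge N}$ of diagrams on
$\Par^\op$. Each of its components has a fully faithful left adjoint, so it is the quotient
by its kernel.

Since $\CT$ is $\Sph_G$-linear, the inclusion $\cI(G,-)^\atemp\to\cI(G,-)$ and its retraction
$\one^\atemp\star-$ are also morphisms of diagrams on $\Par^\op$. By Theorem
\ref{thm:tempered}(3), the retraction kills $\ker\Gamma_{\ge N}$, so it factors through
$\Gamma_{\ge N}$. We obtain morphisms of diagrams
\[
\cI(G,-)^\atemp\longrightarrow\cI(G,-)^{\ge N}\longrightarrow\cI(G,-)^\atemp
\]
whose composition is the identity. The middle one is a limit diagram by Theorem
\ref{thm:infinity}, and a retract of a limit diagram is a limit diagram.
\end{proof}

\subsection{Induction on the rank}\label{ssec:induction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume the theorem for groups of smaller semisimple rank.

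Suppose first that $R\neq G$. By Lemma \ref{lem:J} and Proposition \ref{prop:W}(4), the
functor $\sJ_R$ is continuous and conservative, and it commutes with $\Eis$, $\CT$ and
$\temp_P$ for $P\subset R$. Hence it induces a conservative functor
$\Glue(G,R)\to\Glue(M_R,M_R)$. It carries the unit and counit of $(\gamma_R^L,\gamma_R)$ to
those of $(\gamma_{M_R}^L,\gamma_{M_R})$, which are invertible. So $\gamma_R$ is an
equivalence.

Now let $R=G$. The adjunction is $\Sph_G$-linear, and every object is an extension of an
anti-tempered object by a tempered one. So we may treat the two parts separately.

By Proposition \ref{prop:W}(2), we have $\cW(G,P\supset Q)^\temp=\cI(G,Q)^\temp$. The
projection $\Tw(\Par)\to\Par$, $[P\supset Q]\mapsto Q$, is cofinal because it has the left
adjoint $Q\mapsto[G\supset Q]$. Thus $\gamma_G^L$ restricts to the equivalence
\[
\Glue(G,G)^\temp\simeq\colim_{Q\in\Par}\cI(G,Q)^\temp\simeq\DMod(\Bun_G)^\temp.
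\]

Next, $\cW(G,G\supset Q)^\atemp=0$. In $\Tw(\Par)^\op$ there are no arrows from a pair with
$P=G$ to a pair with $P\neq G$. So the pairs with $P=G$ can be dropped from the limit that
computes $\Glue(G,G)^\atemp$. The nerve of the remaining poset is the colimit of the nerves
of the $\Tw_R^\op$ over $R\in\Par'$, since each chain lies in a smallest $\Tw_R^\op$. Using
the case $R\neq G$, we get
\[
\Glue(G,G)^\atemp\simeq\lim_{R\in(\Par')^\op}\Glue(G,R)^\atemp
\simeq\lim_{R\in(\Par')^\op}\cI(G,R)^\atemp.
\]
The composition $\gamma_R\circ\CT$ is the restriction of $\gamma_G$ to $\Tw_R^\op$. Hence
this identification turns $\gamma_G$ into the equivalence of Theorem \ref{thm:atemp}.
\end{proof}

\section{Proof of the gluing theorem at infinity}\label{sect:infinity}

In this section we prove Theorem \ref{thm:infinity}. In \S\ref{ssec:deep} we compare two
adjacent parabolics on one stratum. In \S\ref{ssec:cancel} we compute the left adjoint of
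$\beta$ on each stratum. In \S\ref{ssec:finish} we deduce that $\beta$ is fully faithful and
that its left adjoint is conservative.

Call a simple root $\alpha$ \emph{large} for $\lambda$ if $\langle\alpha,\lambda\rangle>c$. By
the choice of $N$, every $\lambda$ with $h(\lambda)\ge N$ has a large simple root. Let
$P_\alpha$ be the maximal proper parabolic obtained by removing $\alpha$ from the Dynkin
diagram.

\subsection{Deep strata}\label{ssec:deep}

\begin{lem}\label{lem:deep}
Let $\alpha$ be large for $\lambda$, let $P\in\Par$, and put $Q:=P\cap P_\alpha$.
\begin{enumerate}
\item The map $p$ restricts to an isomorphism $Y_Q^\lambda\to Y_P^\lambda$.
\item For $\cF\in\cI(G,P)$, the map $\CT(\cF)\to p^!\cF$ is invertible on $Y_Q^\lambda$.
\item If $\cF\in\cI(G,Q)$ is concentrated on $\lambda$, then so is $\Eis(\cF)$, and the unit
$\cF\to p^!\Eis(\cF)$ is invertible on $Y_Q^\lambda$.
\end{enumerate}
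\end{lem}

\begin{proof}
We may assume that $Q\neq P$.

(1) Since $\langle\alpha,\lambda\rangle>0$, the coweight $\lambda$ is $M_Q$-dominant iff it
is $M_P$-dominant, and it is orthogonal to the same simple roots in both groups. So the two
strata are both empty, or they are the same stack $\Bun_{P'}^{\mathrm{ss},\lambda}$.

(2) We may assume that $\lambda$ is $M_P$-dominant. As in (1), we have
$\Bun_{M_P}^\lambda\simeq\Bun_{Q/U_P}\times_{\Bun_{M_Q}}\Bun_{M_Q}^\lambda$. The group
$U_Q/U_P$ has a central series whose quotients $V$ are representations of $M_Q$. Each weight
of $V$ is the sum of $\alpha$ and some simple roots of $M_P$. By (H3), at any point of
$\Bun_{M_Q}^\lambda$ the vector bundle associated to $V$ has all its slopes greater than
$2g-2$. So its $H^1$ vanishes. Therefore $\Bun_{M_P}^\lambda\to\Bun_{M_Q}^\lambda$ is a
tower of gerbes banded by vector bundles, and pullback along it is an equivalence. It
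follows that $\iota_\lambda^!\cF$, which descends to $\Bun_{M_P}^\lambda$, descends further
to $\Bun_{M_Q}^\lambda$. Now apply \eqref{eqn:CT-stratum}.

(3) We compute $\iota_\mu^!p_!\cF$ by base change. If $\mu\neq\lambda$, then $p^{-1}(Y_P^\mu)$
is disjoint from $Y_Q^\lambda$ by (1), so the result is zero. All points of
$p^{-1}(Y_P^\lambda)$ have type at most $\lambda$, so $Y_Q^\lambda$ is closed in
$p^{-1}(Y_P^\lambda)$ by Lemma \ref{lem:type}. Hence $\iota_\lambda^!p_!\cF$ is the direct
image of $\iota_\lambda^!\cF$ along the isomorphism (1), and the unit restricts to the unit
for this isomorphism.
\end{proof}

\begin{exam}
For $G=SL_2$, a point of $Y_B$ is a rank two bundle with a line subbundle $L$. The simple
root is large when $\deg L>\max(0,g-1)$. Then $L$ is the unique destabilizing subbundle, and
the extension splits. Since $\Par'=\{B\}$, the lemma essentially proves Theorem
\ref{thm:infinity} in this case.
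\end{exam}

\subsection{The cancellation}\label{ssec:cancel}

A \emph{family} $\cM$ is a collection of objects $\cM_P\in\cI(G,P)$, $P\in\Par'$, with
coherent maps $\Eis(\cM_Q)\to\cM_P$ for $Q\subset P$. In other words, it is an object of the
lax limit. Families form a stable category, on which we have the exact functor
\[
\textstyle\int\cM:=\displaystyle\colim_{P\in\Par'}\Eis(\cM_P)\in\DMod(\Bun_G).
\]
Let $\Sigma\subset\Lambda$ be upward closed. Since $\Eis$ preserves support on $\Sigma$,
applying $\Gamma_\Sigma$ termwise gives a family $\Gamma_\Sigma\cM\to\cM$, and
$\int\Gamma_\Sigma\cM$ is supported on $\Sigma$.

The target of $\beta$ consists of the families for which all the maps
$\cM_Q\to\CT(\cM_P)$ identify $\cM_Q$ with $\Gamma_{\ge N}\CT(\cM_P)$ (including the case
$Q=P$). We call such families \emph{compatible}. The left adjoint of $\beta$ is $\int$. If
$\cM$ is compatible, $h(\lambda)\ge N$, and $\alpha$ is large for $\lambda$, then Lemma
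\ref{lem:deep}(1),(2) shows that the transition maps induce isomorphisms
\begin{equation}\label{eqn:pair}
\iota_\lambda^!\cM_{P\cap P_\alpha}\xrightarrow{\ \simeq\ }\iota_\lambda^!\cM_P,
\qquad P\in\Par'.
\end{equation}

\begin{prop}\label{prop:cancel}
Let $\cM$ be compatible, let $h(\mu)\ge N$, and let $\alpha$ be large for $\mu$. Then the
natural map
\[
\iota_\mu^!\cM_{P_\alpha}\longrightarrow\iota_\mu^!\textstyle\int\cM
\]
of D-modules on $Y_{P_\alpha}^\mu\simeq\Bun_G^\mu$ is invertible.
\end{prop}

\begin{proof}
The map is defined for any family $\cN$. Let $\theta(\cN)$ be its cone, an exact functor of
$\cN$.

The set of $\lambda\in\Lambda$ with $\lambda\le\mu$ and $h(\lambda)\ge N$ is finite. List its
elements as $\lambda_1,\dots,\lambda_s=\mu$ in order of non-decreasing height. The sets
\[
\Sigma_i:=\{h\ge N\}\setminus\{\lambda_1,\dots,\lambda_i\},\qquad 0\le i\le s,
\]
are upward closed, and $\Gamma_{\Sigma_0}\cM=\cM$. Since $\mu\notin\Sigma_s$, both sides of
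our map vanish for $\Gamma_{\Sigma_s}\cM$. So it suffices to show that $\theta(\cN)\simeq0$,
where $\cN$ is the cone of $\Gamma_{\Sigma_i}\cM\to\Gamma_{\Sigma_{i-1}}\cM$ for some $i$.

Put $\lambda:=\lambda_i$. Each $\cN_P$ is concentrated on $\lambda$, and agrees with $\cM_P$
on $Y_P^\lambda$. Choose a simple root $\alpha'$ that is large for $\lambda$, taking
$\alpha'=\alpha$ if $\lambda=\mu$. By \eqref{eqn:pair} and Lemma \ref{lem:deep}(3), the map
\[
\Eis(\cN_{P\cap P_{\alpha'}})\longrightarrow\cN_P
\]
is invertible for every $P\in\Par'$. Thus the diagram defining $\int\cN$ is left Kan extended
from the parabolics contained in $P_{\alpha'}$, and so
\[
\textstyle\int\cN\simeq\Eis(\cN_{P_{\alpha'}}).
\]
Now apply Lemma \ref{lem:deep}(3) with $P=G$. If $\lambda\neq\mu$, it shows that both sides
of our map vanish for $\cN$. If $\lambda=\mu$, it shows that the map is invertible.
\end{proof}

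\subsection{Finishing the proof}\label{ssec:finish}

\begin{proof}[Proof of Theorem \ref{thm:infinity}]
We show that the counit of the adjunction $(\int,\beta)$ is invertible, and that $\int$ is
conservative on compatible families. The triangle identity then implies that the unit is
invertible.

\emph{The counit.} Let $\cF\in\DMod(\Bun_G)^{\ge N}$ and $\cM:=\beta(\cF)$. For $h(\mu)\ge N$
and $\alpha$ large for $\mu$, consider the maps
\[
\iota_\mu^!\cM_{P_\alpha}\longrightarrow\iota_\mu^!\textstyle\int\cM
\longrightarrow\iota_\mu^!\cF.
\]
The first is invertible by Proposition \ref{prop:cancel}, and the composition is invertible
by Lemma \ref{lem:deep}(2). So the counit is invertible on every stratum of height at least
$N$. Its source and target vanish on the other strata.

\emph{Conservativity.} Let $\cM$ be compatible with $\int\cM\simeq0$. Call $\lambda$
\emph{bad} if $\iota_\lambda^!\cM_Q\neq0$ for some $Q\in\Par'$. Suppose that a bad
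$\lambda_0$ exists. Among the bad $\lambda$ with $\nu(\lambda)\le\nu(\lambda_0)$, choose one
of maximal height. Then $h(\lambda)\ge N$. Let $\alpha$ be large for $\lambda$. By
\eqref{eqn:pair}, we have $\iota_\lambda^!\cM_Q\neq0$ for some $Q\subset P_\alpha$.

By Lemma \ref{lem:type}(2), the image of $Y_Q^\lambda$ in $Y_{P_\alpha}$ meets only strata of
type $\mu$ with $\mu\ge\lambda$ and $\nu(\mu)\le\nu(\lambda)$. The object $\cM_{P_\alpha}$
vanishes on all of them. For $\mu=\lambda$ this is Proposition \ref{prop:cancel}, and for
$\mu>\lambda$ it holds by the maximality of $h(\lambda)$. Hence
$(p\circ\iota_\lambda)^!\cM_{P_\alpha}\simeq0$. By \eqref{eqn:CT-stratum},
\[
\iota_\lambda^!\cM_Q\simeq\iota_\lambda^!\CT(\cM_{P_\alpha})\simeq0,
\]
a contradiction. So $\cM\simeq0$.
\end{proof}

This completes the proof of Theorem \ref{thm:intro-main}.

\begin{thebibliography}{LNY}

\bibitem[AG1]{AG1} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves
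and the geometric Langlands conjecture}, Selecta Math. 21 (2015).

\bibitem[AG2]{AG2} D.~Arinkin and D.~Gaitsgory, \emph{The category of singularities as a
crystal and global Springer fibers}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Ar]{Ar} J.~Arthur, \emph{A trace formula for reductive groups II: applications of a
truncation operator}, Compositio Math. 40 (1980).

\bibitem[Ba]{Ba} J.~Barlev, \emph{D-modules on spaces of rational maps and on other generic
data}, arXiv:1204.3469.

\bibitem[BR]{BR} P.~Baumann and S.~Riche, \emph{Notes on the geometric Satake equivalence},
arXiv:1703.07288.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable
system and Hecke eigensheaves}, preprint.

\bibitem[Be1]{Be1} D.~Beraldo, \emph{The spectral gluing theorem revisited}, \'Epijournal
G\'eom. Alg\'ebrique 4 (2020).

\bibitem[Be2]{Be2} D.~Beraldo, \emph{On the geometric Ramanujan conjecture},
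arXiv:2103.17211.

\bibitem[BC]{BC} D.~Beraldo and L.~Chen, \emph{Automorphic gluing}, arXiv:2204.09141.

\bibitem[BF]{BF} R.~Bezrukavnikov and M.~Finkelberg, \emph{Equivariant Satake category and
Kostant--Whittaker reduction}, Mosc. Math. J. 8 (2008).

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology},
Transform. Groups 8 (2003).

\bibitem[BG]{BG} A.~Braverman and D.~Gaitsgory, \emph{Geometric Eisenstein series}, Invent.
Math. 150 (2002).

\bibitem[Ch]{Ch} L.~Chen, \emph{Deligne--Lusztig duality on the moduli stack of bundles},
arXiv:2008.09348.

\bibitem[DG1]{DG1} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for
algebraic stacks}, Geom. Funct. Anal. 23 (2013).

\bibitem[DG2]{DG2} V.~Drinfeld and D.~Gaitsgory, \emph{Compact generation of the category of
D-modules on the stack of $G$-bundles on a curve}, Cambridge J. Math. 3 (2015).

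\bibitem[DG3]{DG3} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden}, Transform.
Groups 19 (2014).

\bibitem[Ga1]{Ga1} D.~Gaitsgory, \emph{Construction of central elements in the affine Hecke
algebra via nearby cycles}, Invent. Math. 144 (2001).

\bibitem[Ga2]{Ga2} D.~Gaitsgory, \emph{Outline of the proof of the geometric Langlands
conjecture for $GL_2$}, Ast\'erisque 370 (2015).

\bibitem[Ga3]{Ga3} D.~Gaitsgory, \emph{The Atiyah--Bott formula for the cohomology of the
moduli space of bundles on a curve}, arXiv:1505.02331.

\bibitem[GR]{GR} D.~Gaitsgory and S.~Raskin, \emph{Proof of the geometric Langlands
conjecture I: construction of the functor}, arXiv:2405.03599.

\bibitem[LNY]{LNY} P.~Li, D.~Nadler and Z.~Yun, \emph{Functions on the commuting stack via
Langlands duality}, arXiv:2301.02618.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and
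representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[RR]{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag},
T\^ohoku Math. J. 36 (1984).

\bibitem[Ri]{Ri} T.~Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization
and nearby cycles}, J. Algebraic Geom. 28 (2019).

\bibitem[Sch]{Sch} S.~Schieder, \emph{The Harder--Narasimhan stratification of the moduli
stack of $G$-bundles via Drinfeld's compactifications}, Selecta Math. 21 (2015).

\end{thebibliography}

\end{document}
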